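\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cf}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title[Separation and small invariant neighbourhoods]{Separation by positive definite functions and small invariant neighbourhoods}
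\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positive definite function, separation property, extension property, SIN group, pro-Lie group, Tarski monster, Frattini extension}

\begin{document}

\begin{abstract}
A locally compact group has the separation property if each of its closed subgroups is an intersection of sets $\{x\colon \phi(x)=1\}$ with $\phi$ continuous, positive definite and $\phi(e)=1$. Groups with small invariant neighbourhoods (SIN groups) have this property, and Kaniuth and Lau proved the converse for almost connected groups. We show that the converse fails for compactly generated groups, even if every continuous positive definite function on a closed subgroup is assumed to extend to the whole group. The counterexample is a group, neither compact nor SIN, all of whose proper closed subgroups are compact. We also prove that the converse holds for all Lie groups, regardless of their group of components, and for compactly generated groups of polynomial growth. A locally compact group is SIN if and only if it is pro-Lie and has the separation property.
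\end{abstract}

\maketitle

\section{Introduction}

If $H$ is a closed subgroup of a locally compact abelian group $G$, every character of $H$ extends to $G$, and the characters of $G$ that are trivial on $H$ separate $H$ from any point outside it. For a noncommutative group, both statements make sense once characters are replaced by continuous positive definite functions. They are then called the \emph{extension property} and the \emph{separation property}, and both may fail.

They hold when the identity has a basis of conjugation invariant neighbourhoods, that is, when $G$ is a SIN group. For extension this was proved by Henrichs \cite{He} and by Cowling and Rodway \cite{CR}, and for separation by Forrest \cite{Fo}. Much of the later work concerns the converse. Cowling and Rodway showed that a connected group with the extension property is SIN. Kaniuth and Lau \cite{KL00}, who applied the separation property to ideals of the Fourier algebra, proved that an almost connected group with the separation property is SIN. Nilpotent groups, and in particular compactly generated ones, were treated in \cite{Ka04,KL03,KL07}, and Losert \cite{Lo04} related separation to the Mautner phenomenon and to neutral subgroups. An account of the subject is given in \cite{KL18}.

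Some hypothesis is needed in these converses. Fell's group $\Q_p\rtimes\Z_p^\times$ has the separation property and is not SIN, but it is not compactly generated. There are also compactly generated groups with the extension property that are not SIN, but the elementary examples lack the separation property, see Example \ref{ex:known}. This leaves the following question, which as far as we know has remained undecided: must a \emph{compactly generated} group with the separation property, or with both properties, be SIN?

We answer it in the negative in Theorem \ref{thm:main}. We construct a compactly generated, totally disconnected group that is not SIN and in which every proper closed subgroup is compact. Both properties follow from the latter fact. The group is an extension of a compact abelian group by one of Ol'shanskii's Tarski monsters. A semidirect product cannot work, because its discrete factor would violate the separation property. We use instead an extension in which no proper closed subgroup maps onto the discrete quotient.

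We also enlarge the class of groups for which the answer is positive. Theorem \ref{thm:prolie} shows that a locally compact group is SIN exactly when it is pro-Lie and has the separation property. This covers Lie groups with arbitrarily many components. Theorem \ref{thm:solv} covers compact extensions of Lie groups whose group of components is finitely generated and virtually solvable, and hence all compactly generated groups of polynomial growth. These results show that, in our counterexample, the compact kernel could not be a Lie group and the discrete quotient could not be solvable.

\section{Preliminaries}

We collect here the notation and the published results that will be used. Throughout, $G$ is a locally compact Hausdorff group with identity $e$ and identity component $G_e$.

\subsection{Preliminaries on positive definite functions}

We write $P^1(G)$ for the set of continuous positive definite functions $\phi$ on $G$ with $\phi(e)=1$. Each of them has the form $\phi(x)=\langle\pi(x)\xi,\xi\rangle$ for a continuous unitary representation $\pi$ and a unit vector $\xi$. The set
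\[
H_\phi=\{x\in G\colon \phi(x)=1\}=\{x\in G\colon \re\phi(x)=1\}
\]
is the stabilizer of $\xi$. It is therefore a closed subgroup, and
\begin{equation}\label{eq:biinv}
\phi(hxh')=\phi(x)\qquad\text{for all } x\in G \text{ and } h,h'\in H_\phi .
\end{equation}
For a closed subgroup $H$ we put $P_H(G)=\{\phi\in P^1(G)\colon H\subseteq H_\phi\}$. This is a convex set.

\begin{definition}
A closed subgroup $H$ of $G$ is:
\begin{itemize}
\item \emph{separating}, if for every $x\notin H$ there is $\phi\in P_H(G)$ with $\phi(x)\neq1$;
\item \emph{extending}, if every element of $P^1(H)$ is the restriction of an element of $P^1(G)$.
\end{itemize}
The group $G$ has the \emph{separation property} (respectively, the \emph{extension property}) if all its closed subgroups are separating (respectively, extending).
\end{definition}

The separation property passes to closed subgroups, by restriction, and to quotients by closed normal subgroups, by \eqref{eq:biinv}. If $L$ is an open subgroup of $G$, an element of $P^1(L)$ extended by zero belongs to $P^1(G)$. In particular, $\cf_L\in P^1(G)$.

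\subsection{Preliminaries on invariant neighbourhoods}

The group $G$ is \emph{IN} if $e$ has a compact conjugation invariant neighbourhood, and \emph{SIN} if such neighbourhoods form a basis at $e$. Lie groups may have any number of components, so discrete groups are Lie groups. We say that $G$ is \emph{pro-Lie} if every neighbourhood of $e$ contains a compact normal subgroup $N$ such that $G/N$ is a Lie group.

\begin{theorem}[see \cite{GM}]\label{thm:structure}
Every SIN group is pro-Lie. Every IN group has a compact normal subgroup with Lie quotient. A connected SIN group is the direct product of a vector group and a compact group.
\end{theorem}

\begin{theorem}[Forrest \cite{Fo}; Kaniuth and Lau \cite{KL00}]\label{thm:KL}
Every SIN group has the separation property. If $G/G_e$ is compact and $G$ has the separation property, then $G$ is SIN.
\end{theorem}

The two examples mentioned in the Introduction are elementary, and we claim no novelty for them.

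\begin{example}\label{ex:known}
Neither of the following groups is SIN.
\begin{enumerate}
\item The group $\Q_p\rtimes\Z_p^\times$ has the separation property.
\item The group $\R\rtimes\Z$, where $n$ acts as multiplication by $2^n$, has the extension property but not the separation property.
\end{enumerate}
\end{example}

\begin{proof}
(1) The conjugacy class of $(0,k)$ is unbounded when $k\ne1$, so the group is not SIN. Let $H$ be a closed subgroup. If $H\supseteq\Q_p$, then $H$ is separated by characters of $\Z_p^\times$. Otherwise $H\cap\Q_p$ is compact, and we claim that $H$ is compact. We may assume that $H\not\subseteq\Q_p$ and, after a conjugation, that $(0,k)\in H$ for some $k\neq1$. Taking commutators gives $(1-k)b\in H\cap\Q_p$ for all $(b,l)\in H$, which proves the claim. A compact subgroup of a totally disconnected group is an intersection of open subgroups, so it is separating.

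(2) The conjugacy class of a nonzero $x\in\R$ is unbounded, so the group is not SIN. Closed subgroups of the open abelian subgroup $\R$ are extending. Any other closed subgroup $H$ meets $\R$ in $\R$ or in $\{0\}$. It is then open, or a retract of the open subgroup $\R H$, and is again extending. If $\phi\in P_\Z(\R\rtimes\Z)$, then \eqref{eq:biinv} gives $\phi(x)=\lim_n\phi(2^{-n}x)=1$ for all $x\in\R$. So $\Z$ is not separating.
\end{proof}

\subsection{Preliminaries on linear and periodic groups}

Free groups of every rank are allowed below, including the trivial and the infinite cyclic group. A subgroup of $\GL_n(\R)$ is \emph{bounded} if it is relatively compact. This happens precisely when it preserves a positive definite quadratic form.

\begin{theorem}[Breuillard and Gelander \cite{BG}]\label{thm:BG}
Every subgroup of $\GL_n(\R)$ contains a relatively open solvable subgroup or a relatively dense free subgroup.
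\end{theorem}

We will also use Schur's theorem that a finitely generated torsion subgroup of $\GL_n(\C)$ is finite. The construction in Section \ref{sec:example} rests on the following result.

\begin{theorem}[Ol'shanskii \cite{Ol82}, see also \cite{Ol91}]\label{thm:Ol}
For every sufficiently large prime $p$ there is an infinite group with two generators in which every nontrivial proper subgroup has order $p$.
\end{theorem}

\section{When separation forces invariant neighbourhoods}

We first deal with Lie groups, and then pass to their compact extensions.

\subsection{Separation and the adjoint representation}

The first lemma is close to the results of \cite{KL03,Lo04} linking separation to neutrality. We need it only for discrete subgroups, where the proof is short.

\begin{lemma}\label{lem:Ad}
Let $G$ be a Lie group and let $\Lambda$ be a discrete separating subgroup. Then $\Ad(\Lambda)$ is bounded.
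\end{lemma}

\begin{proof}
We may assume that the Lie algebra $\mathfrak g$ is nonzero. Choose an open ball $B\subseteq\mathfrak g$ centred at $0$, so small that the compact set $\exp(\partial B)$ does not meet $\Lambda$. For each $x\in\exp(\partial B)$ there is an element of $P_\Lambda(G)$ whose real part is less than $1$ near $x$. Averaging finitely many of them, we find $\phi\in P_\Lambda(G)$ and $\delta>0$ with $\re\phi\le1-\delta$ on $\exp(\partial B)$.

The open set
\[
\{X\in\mathfrak g\colon \re\phi(\exp X)>1-\delta\}
\]
contains $0$, misses $\partial B$ and, by \eqref{eq:biinv}, is invariant under $\Ad(\Lambda)$. Its component containing $0$ is thus an $\Ad(\Lambda)$-invariant neighbourhood of $0$ contained in $B$. Hence $\Ad(\Lambda)$ is bounded.
\end{proof}

Free subgroups can be lifted through any quotient map, and this will supply enough discrete subgroups. The next lemma shows that they detect boundedness.

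\begin{lemma}\label{lem:linear}
Let $L$ be a subgroup of $\GL_n(\R)$. If every free subgroup of $L$ is bounded, then $L$ is bounded.
\end{lemma}

\begin{proof}
This is clear if $L$ has a dense free subgroup. By Theorem \ref{thm:BG}, we may then assume that $L$ has a relatively open solvable subgroup. The closure of this subgroup is open in $\overline L$, so the identity component $S$ of the Lie group $\overline L$ is solvable. As $S$ is open in $\overline L$, the group $L\cap S$ is dense in $S$.

Every element of $L$ generates a bounded group. It is therefore diagonalizable over $\C$, with eigenvalues of modulus one. By Lie's theorem, commutators of elements of $S$ are unipotent, so $L\cap S$ is abelian. Its elements can be diagonalized simultaneously, and it follows that $S$ is compact. Moreover, every element of $L$ has a positive power in $S$, because it generates a relatively compact group and $S$ is open in $\overline L$.

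Let $Q$ be the finite dimensional space of $S$-invariant quadratic forms on $\R^n$. It contains a positive definite form. Since $L$ normalizes $S$, it acts on $Q$, and its image in $\GL(Q)$ is a torsion group. By Schur's theorem, each finitely generated subgroup $\Delta$ of $L$ has finite image. Averaging over this image shows that the fixed space $Q^\Delta$ contains a positive definite form. Choose $\Delta$ so that $\dim Q^\Delta$ is minimal. Then $Q^{\langle\Delta,g\rangle}=Q^\Delta$ for every $g\in L$, and so $L$ preserves a positive definite form.
\end{proof}

\begin{theorem}\label{thm:prolie}
Let $G$ be a locally compact group. The following assertions are equivalent:
\begin{enumerate}
\item $G$ is SIN.
\item $G$ is pro-Lie and has the separation property.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) implies (2) by Theorems \ref{thm:structure} and \ref{thm:KL}.

For the converse, suppose first that $G$ is a Lie group with the separation property. By Theorem \ref{thm:KL}, $G_e$ is SIN. Theorem \ref{thm:structure} then gives $\mathfrak g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the centre of $\mathfrak g$ and $\mathfrak s=[\mathfrak g,\mathfrak g]$ is compact semisimple. Both summands are invariant under $\Ad(G)$. The action on $\mathfrak s$ is bounded, as it preserves the Killing form.

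Let $\rho\colon G\to\GL(\mathfrak z)$ be the action on $\mathfrak z$. Its kernel contains $G_e$. Given a free subgroup $\Phi$ of $\rho(G)$, lift a basis of $\Phi$ to $G$ and let $\Lambda$ be the group generated by the lifts. Then $\rho$ maps $\Lambda$ isomorphically onto $\Phi$, so $\Lambda\cap G_e=\{e\}$. Thus $\Lambda$ is discrete, and therefore closed and separating. Lemma \ref{lem:Ad} shows that $\Phi$ is bounded. By Lemma \ref{lem:linear}, so is $\rho(G)$. Hence $\Ad(G)$ preserves a Euclidean norm on $\mathfrak g$, and the images under $\exp$ of the small balls for this norm form a basis of invariant neighbourhoods of $e$.

Now let $G$ be any group satisfying (2), and let $W$ be a neighbourhood of $e$. Choose a neighbourhood $W_1$ of $e$ with $W_1^2\subseteq W$, and a compact normal subgroup $N\subseteq W_1$ with $G/N$ a Lie group. This quotient has the separation property, so it is SIN. The image of $W_1$ therefore contains an invariant neighbourhood of the identity of $G/N$. Its preimage is an invariant neighbourhood of $e$ contained in $W_1N\subseteq W$.
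\end{proof}

\subsection{Separation and compact normal subgroups}

If $C$ is a compact normal subgroup of $G$, then $G$ acts by conjugation on the unitary dual $\widehat C$. We write $d_\pi$ and $\chi_\pi$ for the degree and the character of $\pi\in\widehat C$, and use the normalized Haar measure of $C$. The stabilizer of $\pi$ contains $C$. It is also open, since its indicator function
\[
g\longmapsto\int_C\chi_\pi(gcg^{-1})\overline{\chi_\pi(c)}\,dc
\]
is continuous.

\begin{lemma}\label{lem:dual}
Let $C$ be a compact normal subgroup of $G$ and let $H$ be a separating closed subgroup with $H\cap C=\{e\}$. Then all orbits of $H$ in $\widehat C$ are finite.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the finite $H$-orbits in $\widehat C$. Take $\phi\in P_H(G)$ and write $\phi(x)=\langle\tau(x)\xi,\xi\rangle$. If $\xi_\pi$ denotes the component of $\xi$ in the $\pi$-isotypic subspace of $\tau|_C$, then
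\[
\|\xi_\pi\|^2=d_\pi\int_C\phi(c)\overline{\chi_\pi(c)}\,dc .
\]
These numbers have sum $1$ and, by \eqref{eq:biinv}, are constant on $H$-orbits. So $\xi_\pi=0$ for $\pi\notin\Sigma$.

It follows that, if $c\in C$ lies in the kernel of every $\pi\in\Sigma$, then $\phi(c)=1$ for all $\phi\in P_H(G)$. This gives $c\in H\cap C=\{e\}$, so $\Sigma$ separates the points of $C$.

The set $\Sigma$ contains the trivial representation and is stable under complex conjugation. If $\pi,\pi'\in\Sigma$, a subgroup of finite index in $H$ fixes both and permutes the finitely many irreducible constituents of $\pi\otimes\pi'$. These constituents therefore lie in $\Sigma$. By the Stone--Weierstrass theorem, the coefficients of the elements of $\Sigma$ span a uniformly dense space of continuous functions on $C$. The orthogonality relations give $\Sigma=\widehat C$.
\end{proof}

We will apply this to cyclic subgroups. For solvable groups that is enough.

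\begin{lemma}\label{lem:orbits}
Let $\Gamma$ be a finitely generated virtually solvable group acting on a set $X$. If all orbits of all cyclic subgroups are finite, then all orbits of $\Gamma$ are finite.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $\Gamma$ is solvable. We argue by induction on the derived length, starting with the trivial group. We may also assume that $X=\Gamma/S$ for a subgroup $S$.

Let $N$ be the last nontrivial term of the derived series. The group $\Gamma/N$ acts transitively on the set of $N$-orbits in $X$, and its cyclic subgroups have finite orbits. By induction this set is finite. Hence $\Gamma_1=NS$ has finite index in $\Gamma$, and is finitely generated.

Since $N$ is abelian, $S\cap N$ is normal in $\Gamma_1$, and
\[
\Gamma_1/(S\cap N)=\overline N\rtimes\overline S,\qquad \overline N=N/(S\cap N),\quad \overline S\cong\Gamma_1/N .
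\]
As this semidirect product is finitely generated, so is $\overline S$, and $\overline N$ is generated by finitely many $\overline S$-orbits. The subset $\Gamma_1/S$ of $X$ can be identified with $\overline N$, on which $\overline N$ acts by translation and $\overline S$ by conjugation. The hypothesis shows that $\overline N$ is a torsion group. By induction, the orbits of $\overline S$ in $\overline N$ are finite. So $\overline N$ is a finitely generated abelian torsion group, and is finite. Thus $S$ has finite index in $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:solv}
Let $G$ have a compact normal subgroup $C$ such that $G/C$ is a Lie group whose group of components is finitely generated and virtually solvable. Then $G$ has the separation property if and only if it is SIN.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:prolie}, it suffices to show that $G$ is pro-Lie if it has the separation property. Let $O$ be the preimage in $G$ of the identity component of $G/C$. Every open subgroup containing $C$ contains $O$, so the action of $G$ on $\widehat C$ factors through the discrete group $G/O$.

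Let $g\in G$. By Weil's lemma, $\langle g\rangle$ is either relatively compact, or discrete and infinite cyclic. In the first case, $g$ has finite order modulo $O$. In the second, $\langle g\rangle\cap C=\{e\}$ and Lemma \ref{lem:dual} applies. In both cases the orbits of $\langle g\rangle$ in $\widehat C$ are finite. By Lemma \ref{lem:orbits}, so are those of $G$.

For each nonempty finite $G$-invariant set $\Sigma\subseteq\widehat C$, put $N_\Sigma=\bigcap_{\pi\in\Sigma}\ker\pi$. This is a compact normal subgroup of $G$. Both $C/N_\Sigma$ and $G/C$ are Lie groups, so $G/N_\Sigma$ is a Lie group. The subgroups $N_\Sigma$ form a downward directed family with trivial intersection. By compactness, every neighbourhood of $e$ contains one of them.
\end{proof}

\begin{corollary}
Let $G$ be a compactly generated group with the separation property. If $G$ has polynomial growth, or if $G$ is solvable and IN, then $G$ is SIN.
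\end{corollary}

\begin{proof}
In both cases $G$ has a compact normal subgroup with Lie quotient. In the first case this is a theorem of Losert \cite{Lo87}, and in the second it is part of Theorem \ref{thm:structure}. The group of components of this Lie group is a discrete quotient of $G$, so it is finitely generated. In the first case it has polynomial growth, and is virtually nilpotent by Gromov's theorem \cite{Gr}. In the second it is solvable. Theorem \ref{thm:solv} applies.
\end{proof}

\section{Separation without invariant neighbourhoods}\label{sec:example}

We now construct the counterexample. Fix a prime $p$ and a group $\Gamma=\langle s_1,s_2\rangle$ as in Theorem \ref{thm:Ol}, and fix an element $a\in\Gamma$ of order $p$. Since $\Gamma$ is infinite and its proper subgroups are finite, it has no proper subgroup of finite index.

We will find an extension of a compact abelian group by $\Gamma$ in which $a$ has no lift of order $p$ and in whose kernel $\Gamma$ fixes no nonzero vector. We will then take a minimal closed subgroup mapping onto $\Gamma$. The use of the relation module and of minimal supplements comes from the theory of Frattini extensions of finite and profinite groups, see \cite{Ga} and \cite{FJ}. The first condition on the extension will keep the minimal subgroup from being isomorphic to $\Gamma$, and the second will keep it from being a central extension of $\Gamma$.

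\subsection{The relation module}

Let $F$ be the free group of rank two, let $q\colon F\to\Gamma$ map a basis to $s_1,s_2$, and put $R=\ker q$. The group
\[
M=R/[R,R]R^p
\]
is a vector space over $\F_p$, written additively, on which $\Gamma$ acts by conjugation. We denote by $[r]$ the class of $r\in R$. The algebraic dual $M^*=\Hom(M,\F_p)$ carries the action $(\gamma f)(m)=f(\gamma^{-1}m)$. We choose a map $\sigma\colon\Gamma\to F$ with $q\circ\sigma=\mathrm{id}$ and $\sigma(1)=1$, and put
\[
z=[\sigma(a)^p]\in M .
\]

\begin{lemma}\label{lem:chi}
There is $\chi\in M^*$ with $a\chi=\chi$ and $\chi(z)\neq0$.
\end{lemma}

\begin{proof}
The group $F_a=q^{-1}(\langle a\rangle)$ is free, by the Nielsen--Schreier theorem. Identify $\langle a\rangle$ with $\Z/p\Z$ so that $a$ corresponds to $1$. The homomorphism $q\colon F_a\to\Z/p\Z$ then lifts to a homomorphism $\theta\colon F_a\to\Z/p^2\Z$.

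We have $\theta(R)\subseteq p\Z/p^2\Z\cong\F_p$, so the restriction of $\theta$ to $R$ induces some $\chi\in M^*$. Since $\theta$ has abelian range and $\sigma(a)\in F_a$, the functional $\chi$ is fixed by $a$. Finally, $\theta(\sigma(a))\equiv1\pmod p$, so $\theta(\sigma(a)^p)=p\neq0$ in $\Z/p^2\Z$.
\end{proof}

\begin{lemma}\label{lem:D}
There is a countable $\Gamma$-invariant subspace $D$ of $M^*$ that contains $\chi$ and satisfies
\begin{equation}\label{eq:D}
D=(s_1-1)D+(s_2-1)D .
\end{equation}
\end{lemma}

\begin{proof}
The Cayley graph $X$ of $\Gamma$ with respect to $s_1,s_2$ has fundamental group $R$. Hence $M$ is isomorphic, as a $\Gamma$-module, to $H_1(X;\F_p)$, which is a space of finitely supported $1$-chains. The infinite group $\Gamma$ acts freely on the oriented edges of $X$, so it fixes no nonzero element of $M$.

This means that the linear map
\[
M\longrightarrow M\oplus M,\qquad m\longmapsto(s_1^{-1}m-m,\ s_2^{-1}m-m),
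\]
is injective. Its transpose is surjective, that is,
\[
M^*=(s_1-1)M^*+(s_2-1)M^* .
\]

Let $D_0$ be the span of the orbit $\Gamma\chi$. Suppose that a countable invariant subspace $D_n$ has been defined. For each $f\in D_n$ choose $f_1,f_2\in M^*$ with $f=(s_1-1)f_1+(s_2-1)f_2$, and let $D_{n+1}$ be the invariant subspace generated by $D_n$ and all the chosen elements. It is again countable. The space $D=\bigcup_nD_n$ has the required properties.
\end{proof}

\subsection{A minimal extension}

\begin{proposition}\label{prop:E}
There is a second countable locally compact group $E$ with a compact open normal subgroup $A$, abelian of exponent $p$, such that $E/A=\Gamma$ and:
\begin{enumerate}
\item the action of $\Gamma$ on $A$ by conjugation has no nonzero fixed point;
\item if $x\in E$ maps to $a$, then $x^p\neq e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=\Hom(D,\F_p)$, with $D$ as in Lemma \ref{lem:D}. This is a closed subgroup of $\F_p^D$, so it is compact, metrizable and totally disconnected. The group $\Gamma$ acts on it by the continuous automorphisms $(\gamma v)(f)=v(\gamma^{-1}f)$. The evaluation map $\iota\colon M\to A$, $\iota(m)(f)=f(m)$, is equivariant.

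Consider the normalized $2$-cocycle $c(\gamma,\delta)=[\sigma(\gamma)\sigma(\delta)\sigma(\gamma\delta)^{-1}]$ with values in $M$. Let $E=A\times\Gamma$, with the product topology and the multiplication
\[
(v,\gamma)(w,\delta)=\bigl(v+\gamma w+\iota(c(\gamma,\delta)),\ \gamma\delta\bigr).
\]
Then $E$ is a second countable locally compact group. We identify $A$ with the compact open normal subgroup $A\times\{1\}$. Conjugation by $(v,\gamma)$ acts on $A$ as $\gamma$.

An element of $A$ fixed by $\Gamma$ vanishes on $(s_1-1)D+(s_2-1)D$. It is zero by \eqref{eq:D}, which proves (1).

The map $r\sigma(\gamma)\mapsto(\iota([r]),\gamma)$, for $r\in R$ and $\gamma\in\Gamma$, is a homomorphism from $F$ to $E$. It sends $\sigma(a)$ to $(0,a)$, so $(0,a)^p=\iota(z)$. For $x=(v,a)=(v,1)(0,a)$ we obtain
\[
x^p=v+av+\dots+a^{p-1}v+\iota(z)\in A .
\]
By Lemma \ref{lem:chi}, the value of this functional at $\chi\in D$ is
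\[
p\,v(\chi)+\chi(z)=\chi(z)\neq0 .
\]
This proves (2).
\end{proof}

\begin{theorem}\label{thm:monster}
There is a second countable, compactly generated, totally disconnected locally compact group $G$ such that:
\begin{enumerate}
\item $G$ has a compact open abelian normal subgroup $K$ with $G/K\cong\Gamma$;
\item every proper closed subgroup of $G$ is compact;
\item $G$ is not SIN.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ and $A$ be as in Proposition \ref{prop:E}, and let $\mathcal S$ be the family of closed subgroups of $E$ that map onto $\Gamma$. If $(L_i)_i$ is a chain in $\mathcal S$ and $\gamma\in\Gamma$, the sets $L_i\cap(A\times\{\gamma\})$ form a chain of nonempty compact sets. They have a common point, so $\bigcap_iL_i\in\mathcal S$. By Zorn's lemma, $\mathcal S$ has a minimal element $G$.

Put $K=G\cap A$. Assertion (1) is clear. The group $G$ is second countable and totally disconnected, and it is generated by $K$ together with lifts of $s_1$ and $s_2$.

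Let $H$ be a proper closed subgroup of $G$. By minimality, its image in $\Gamma$ is a proper subgroup, and is therefore finite. So $H$ is contained in finitely many cosets of $K$, which proves (2).

To prove (3), note that $K$ is a $\Gamma$-invariant subgroup of $A$, because $G$ maps onto $\Gamma$. It is nonzero, for $G$ contains a lift $x$ of $a$, and $x^p$ is a nonzero element of $K$ by Proposition \ref{prop:E}(2).

Suppose that $G$ is SIN, and let $K_0$ be any open subgroup of $K$. Since $K_0$ contains an invariant neighbourhood of $e$, the invariant subgroup $K_1=\bigcap_{\gamma\in\Gamma}\gamma K_0$ is open. The group $K/K_1$ is finite and $\Gamma$ has no proper subgroup of finite index, so $\Gamma$ acts trivially on $K/K_1$. Thus
\[
\gamma v-v\in K_0\qquad\text{for all } \gamma\in\Gamma \text{ and } v\in K .
\]
The open subgroups of the profinite group $K$ have trivial intersection, so $\Gamma$ fixes $K$ pointwise. As $K\neq0$, this contradicts Proposition \ref{prop:E}(1).
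\end{proof}

\subsection{Separation and extension}

It remains to describe the positive definite functions attached to the closed subgroups of this group.

\begin{theorem}\label{thm:main}
There is a second countable, compactly generated locally compact group $G$ that is not SIN and such that, for every closed subgroup $H$ of $G$:
\begin{enumerate}
\item $H=H_\phi$ for some $\phi\in P^1(G)$;
\item every $\psi\in P^1(H)$ extends to an element of $P^1(G)$.
\end{enumerate}
In particular, $G$ has both the separation and the extension property.
\end{theorem}

\begin{proof}
Let $G$ and $K$ be as in Theorem \ref{thm:monster}. Both assertions are trivial for $H=G$, so we may assume that $H$ is compact. Then $L=HK$ is a compact open subgroup of $G$. It is profinite and metrizable.

(1) Choose a decreasing sequence $(L_n)_{n\ge1}$ of open normal subgroups of $L$ forming a basis of neighbourhoods of $e$. Each $HL_n$ is an open subgroup of $G$, and $\bigcap_nHL_n=H$. The uniformly convergent series
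\[
\phi=\sum_{n\geq1}2^{-n}\cf_{HL_n}
\]
defines an element of $P^1(G)$ with $H_\phi=H$.

(2) Write $\psi(h)=\langle\pi(h)\xi,\xi\rangle$. The representation $\pi$ of the compact group $H$ is a direct sum of irreducible ones. By Frobenius reciprocity, each of these occurs in the restriction of an irreducible representation of $L$. So $\pi$ is a subrepresentation of $\tau|_H$ for some continuous unitary representation $\tau$ of $L$. The function that equals $\langle\tau(x)\xi,\xi\rangle$ on $L$ and vanishes outside $L$ belongs to $P^1(G)$ and extends $\psi$.
\end{proof}

The Fourier--Stieltjes algebra $B(H)$ is the linear span of $P^1(H)$. We therefore obtain that the restriction theorem of \cite{CR,He} has no converse among compactly generated IN groups.

\begin{corollary}
There is a compactly generated, totally disconnected IN group $G$ that is not SIN and for which the restriction map $B(G)\to B(H)$ is surjective for every closed subgroup $H$.
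\end{corollary}

\begin{remark}
The group of Theorem \ref{thm:monster} is not pro-Lie, by Theorem \ref{thm:prolie}. It satisfies all the hypotheses of Theorem \ref{thm:solv} except virtual solvability. So neither of these two conditions can be removed from the positive results.
\end{remark}

\end{document}
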